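\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\imp}{\ensuremath{\Rightarrow}}
\newcommand{\nimp}{\ensuremath{\not\Rightarrow}}
\newcommand{\ar}{\ensuremath{\to}}
\newcommand{\arpg}{\ensuremath{\to^{\mathrm{pg}}}}
\newcommand{\arem}{\ensuremath{\to^{\mathrm{em}}}}
\newcommand{\eqv}{\ensuremath{\equiv}}
\newcommand{\cE}{\ensuremath{\mathcal E}}
\newcommand{\cA}{\ensuremath{\mathcal A}}
\newcommand{\cM}{\ensuremath{\mathcal M}}
\newcommand{\cV}{\ensuremath{\mathcal V}}
\newcommand{\cP}{\ensuremath{\mathcal P}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\APS}{\mathrm{APS}}
\DeclareMathOperator{\ex}{ex}

\title{Completing the Hierarchy of Fairness Notions\\ in Discrete Fair Division}
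\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garg and Sharma compared 22 fairness notions for indivisible items in 76 settings, leaving up to three implications undecided per setting. We decide every implication among these notions in 128 settings, which include their 76. We also show that one of their implications fails for unequal entitlements.

In particular, we answer their four open problems on implications. MXS implies PROP1 for submodular goods. The other three implications are false, and for each we find exactly how much of it survives. For additive goods, MXS implies $13/15$-EEF1, and APS implies PROP1 for an agent whose entitlement is at most $1/2$. For matroid rank valuations, PMMS implies $1/(n-1)$-MMS. All three bounds are tight.
\end{abstract}

\section{Introduction}

When items cannot be split, neither envy-freeness (EF) nor proportionality (PROP) can be guaranteed. Many relaxations are used instead. Some forgive one item, like EF1, EFX and PROP1. Others promise each agent a share, like the maximin share (MMS), the AnyPrice share (APS) and the minimum EFX share (MXS). To compare results stated in these different terms, one needs to know which notions imply which.

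Garg and Sharma \cite{GS} studied this question for 22 notions. In each of 76 settings they gave an implication or a counterexample for all but at most three of the 462 ordered pairs. They singled out four open problems:
\begin{enumerate}[noitemsep]
\item whether MXS implies epistemic EF1 (EEF1) for additive goods;
\item whether APS implies PROP1 for additive goods and unequal entitlements;
\item whether MXS implies PROP1 for submodular goods;
\item whether pairwise MMS (PMMS) implies MMS for submodular goods with binary marginals.
\end{enumerate}
Entitlements are equal in all but the second. The first is the only gap in their hierarchy for additive goods and equal entitlements.

\subsection{Our Contributions}

Our main result (Theorem~\ref{thm:main}) is a \emph{complete} hierarchy. We give a list of rules and prove that, in each of 128 settings, one notion implies another if and only if this follows from the rules by transitivity. The settings include the 76 of \cite{GS}, and we no longer need equal entitlements for non-additive goods. The proof adds six implications and eight counterexamples to those of \cite{GS}.

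The answers to the four problems are no, no, yes and no. We make each negative answer quantitative (Theorems~\ref{thm:eef1}--\ref{thm:pmms}). For example, the best $\alpha$ such that MXS implies $\alpha$-EEF1 is $1$ for two agents, $7/8$ for three, and $13/15$ for four or more.

We also correct one result. It is stated in \cite{GS} that MXS implies EF1 for two additive agents with arbitrary entitlements. This is true for equal entitlements only (Remark~\ref{rem:fix}).

\subsection{Related Work}

Our framework, our definitions, and most of the individual implications and counterexamples come from \cite{GS}, which also gives the original sources of the older ones. Earlier comparisons of smaller sets of notions include \cite{BL}, \cite{ABM} for multiplicative approximations, and \cite{CSS} for unequal entitlements.

Caragiannis et al.\ \cite{CGRSV} introduced MXS and proved that it implies PROP1 for additive goods. That EF1 implies PROP1 for submodular goods was shown in \cite{GS} and \cite{ACIS}. Akrami et al.\ \cite{AFMMR} observe that a bundle worth more than the minimum EFX share need not be epistemic EFX. Their example has two agents, so it cannot separate MXS from EEF1. APS is due to Babaioff, Ezra and Feige \cite{BEF}. Barman and Verma \cite{BV} studied MMS and PMMS for matroid rank valuations through matroid union, which we use too.

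Recent work shows that EFX allocations of additive chores \cite{HT} and PMMS allocations of additive goods \cite{Aziz,Golz} may fail to exist. We do not study existence.

\subsection{Structure of the Paper}

Sections~\ref{sec:prelims} and~\ref{sec:notions} define the settings and notions. Section~\ref{sec:summary} states the results, Section~\ref{sec:complete} proves that the hierarchy is complete, and Section~\ref{sec:concl} lists what remains open. The appendices contain the new implications, the tight bounds and the new counterexamples.

\section{Preliminaries}\label{sec:prelims}

An instance has agents $1,\dots,n$, where $n\ge2$, and a finite set $M$ of items. Agent $i$ has a valuation $v_i:2^M\to\mathbb R$ with $v_i(\emptyset)=0$ and an entitlement $w_i>0$, where $\sum_i w_i=1$. An allocation $A=(A_1,\dots,A_n)$ partitions $M$ into possibly empty bundles. We write $S+g$ and $S-g$ for adding and removing an item, and $v(S\mid T):=v(S\cup T)-v(T)$.

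An allocation is $F$-fair if it is $F$-fair to every agent. Notion $F$ \emph{implies} $G$ in a class of instances, written $F\imp G$, if every $F$-fair allocation of such an instance is $G$-fair.

A \emph{setting} is a class of instances described by five features.
\begin{itemize}[noitemsep]
\item The \emph{type} is additive, submodular, subadditive or general. Each type is contained in the next. Subadditivity is required for disjoint sets only.
\item The \emph{marginals} $v_i(g\mid S)$, $g\notin S$, are unrestricted (mixed manna), $\ge0$ (goods), positive, binary ($\{0,1\}$), $\le0$ (chores), negative, or negative binary ($\{0,-1\}$).
\item Entitlements are equal or arbitrary.
\item The number of agents is two or arbitrary.
\item Valuations are identical or arbitrary.
\end{itemize}
We consider the additive type with all seven kinds of marginals, and the other three types with goods, positive or binary marginals. The last three features are free. This gives $(7+9)\cdot 8=128$ settings.

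\section{Fairness Notions}\label{sec:notions}

We use the definitions of \cite{GS}. Fix an allocation $A$ and an agent $i$, and let $v=v_i$. Call $S\subseteq M\setminus A_i$ a \emph{gain} if $v(S\mid A_i)>0$. Call $S\subseteq A_i$ a \emph{burden} if $v(S\mid A_i\setminus S)<0$.

\paragraph{Envy-based notions.}
Agent $i$ envies $j$ if $v(A_i)/w_i<v(A_j)/w_j$. EF asks that she envy nobody. EF1 asks, for each envied $j$, that deleting some item of $A_i\cup A_j$ end the envy. EFX asks, for each envied $j$, that deleting any gain contained in $A_j$ end the envy, and that deleting any burden do so too.

\paragraph{Proportionality-based notions.}
Let $s=w_iv(M)$. PROP asks that $v(A_i)\ge s$. Each of the following notions holds if PROP does, or if its stated condition does.
\begin{itemize}[noitemsep]
\item PROP1: adding or removing some item takes her value strictly above $s$.
\item PROPx: adding any gain, and removing any burden, takes her value strictly above $s$.
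\item PROPm and PROPavg: removing any burden takes her value strictly above $s$, and the following holds. For each $j\neq i$ whose bundle contains a gain, let $\tau_j$ be the least $v(S\mid A_i)$ over gains $S\subseteq A_j$. If there is such a $j$, then $v(A_i)+\tau>s$, where $\tau$ is the maximum (PROPm) or the average (PROPavg) of $\tau_j$ over these agents.
\end{itemize}

\paragraph{Shares.}
MMS and APS ask that $v(A_i)$ be at least, respectively,
\[
\MMS_i:=w_i\max_X\min_j\frac{v(X_j)}{w_j},\qquad
\APS_i:=\min_{p\in\mathbb R^M}\ \max_{S:\,p(S)\le w_ip(M)}v(S),
\]
where $X$ ranges over allocations. Thus MMS means weighted MMS when entitlements differ. For goods one may assume $p\ge0$ and $p(M)=1$ \cite[Appendix C.3]{GS}.

\paragraph{Derived notions.}
$A$ is \emph{epistemic-$F$}-fair to $i$ if some allocation $B$ with $B_i=A_i$ is $F$-fair to $i$. It is \emph{minimum-$F$-share}-fair to $i$ if some $B$ with $v(B_i)\le v(A_i)$ is $F$-fair to $i$. We call $B$ a \emph{certificate}. From EF, EFX and EF1 we get the epistemic notions EEF, EEFX, EEF1 and the minimum-share notions MEFS, MXS, M1S.

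$A$ is \emph{groupwise-$F$}-fair to $i$ if it is $F$-fair to her after restriction to any group of at least two agents containing $i$. The restriction keeps only the group's items and rescales its entitlements. \emph{Pairwise} fairness uses groups of size two. This gives GPROP, GMMS, GAPS and PPROP, PMMS, PAPS.

\section{Summary of Results}\label{sec:summary}

\subsection{The Hierarchy}

A pair $(F,G)$ is \emph{derivable} in a setting, written $F\ar G$, if it lies in the reflexive and transitive closure of the rules of Table~\ref{tab:rules} whose conditions the setting meets. We write $F\eqv G$ if both directions are derivable.

\begin{theorem}[complete hierarchy]\label{thm:main}
In each of the 128 settings, and for any two of the 22 notions, $F$ implies $G$ if and only if $F\ar G$.
\end{theorem}

Tables~\ref{tab:add} and~\ref{tab:nonadd} state the counterexamples used in the proof. Entry A$k$ is row $k$ of Table~2 of \cite{GS}, entry N$k$ is row $k$ of its Table~4, and E$k$ is Example~$k$ of this paper.

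\begin{table}[p]
\centering\small
\caption{The rules. Those marked with a lemma are new in this generality. The others are from Tables 1 and 3 of \cite{GS}, with rule 17 restricted to equal entitlements. The arrow \arpg{} also covers the pairwise and groupwise versions, and \arem{} the epistemic and minimum-share versions.}\label{tab:rules}
\begin{tabular}{rp{0.29\linewidth}p{0.6\linewidth}}
\toprule
&conditions&rules\\\midrule
1&none&EF \ar{} EEF \ar{} MEFS; EFX \ar{} EEFX \ar{} MXS;\newline EF1 \ar{} EEF1 \ar{} M1S; EF \arem{} EFX; EF \arem{} EF1;\newline PROP \ar{} PROPx \ar{} PROPavg \ar{} PROPm; PROP \ar{} PROP1;\newline groupwise-$F$ \ar{} $F$ and pairwise-$F$\\
2&$n=2$&epistemic-$F$ \eqv{} $F$; groupwise-$F$ \eqv{} pairwise-$F$ \eqv{} $F$;\newline PROPm \ar{} PROPx\\
3&equal&APS \arpg{} MMS\\
4&goods&PMMS \ar{} EFX; MMS \ar{} EEFX; MMS \ar{} M1S (Lemma~\ref{l:mms-m1s})\\
5&goods, $n=2$&MXS \ar{} M1S\\
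6&additive; or positive; or submodular, goods, equal&EFX \arem{} EF1\\
7&submodular; or positive&PROPm \ar{} PROP1\\\midrule
8&subadditive&MEFS \ar{} PROP; EF \ar{} GPROP\\
9&subadditive, $n=2$&EF1 \ar{} PROP1; EFX \ar{} PROPx; MMS \ar{} PROPx (Lemma~\ref{l:mms-propx})\\
10&submodular&PPROP \ar{} GPROP\\
11&submodular, goods&MXS \ar{} M1S (Lemma~\ref{l:mxs-m1s})\\
12&submodular, equal&EEF1 \ar{} PROP1\\
13&submodular, goods, equal&EFX \ar{} PROPavg; MXS \ar{} PROP1 (Lemma~\ref{l:mxs-prop1})\\\midrule
14&additive&PPROP \ar{} EF; PROP \arpg{} APS; PROP \arpg{} MMS;\newline PMMS \ar{} PAPS\\
15&additive, identical&PROP \ar{} EF\\
16&additive, equal&PMMS \ar{} EFX; MMS \ar{} MXS\\
17&additive, equal, $n=2$&MXS \ar{} EF1\\
18&additive, chores&PROPm \ar{} PROPx; EEF1 \ar{} PROP1; EEFX \ar{} PROPx\\\midrule
19&binary or negative binary&PROP1 \ar{} PROPx; PROPm \ar{} PROPavg\\
20&subadditive, binary, and either equal or $n=2$&M1S \ar{} PROPx; PROPm \ar{} PROPx\\
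21&submodular, binary&APS \ar{} PROP1 (Lemma~\ref{l:aps-bin}); if equal, MMS \arpg{} APS\\
22&additive, and binary or negative binary&EF1 \arem{} EFX; MEFS \ar{} EEF; M1S \ar{} EEF1;\newline APS \eqv{} PROP1; EF1 \ar{} PAPS;\newline if equal, PROP \ar{} EEF and EF1 \ar{} GAPS\\
23&additive, binary&EF1 \ar{} GMMS; M1S \ar{} MMS\\
24&additive, negative binary&EF1 \ar{} GAPS; PMMS \ar{} GMMS (Lemma~\ref{l:pmms-gmms})\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[p]
\centering\footnotesize
\caption{Non-implications for additive valuations. There is an example for each listed kind of marginals; $1$ or $-1$ means that every item has this value. Entitlements are equal unless marked u, and valuations are identical unless marked d.}\label{tab:add}
\begin{tabular}{llll@{\qquad}llll}
\toprule
&&marginals&$n$&&&marginals&$n$\\\midrule
A1&APS+PROPx \nimp{} PROP&$1$, $-1$&2&A16&PMMS \nimp{} MMS&$>0$, $<0$&3\\
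A2&APS \nimp{} EF1&$1$&3&A17&APS \nimp{} PROPm&$>0$&3\\
A3&EEFX \nimp{} EF1&$-1$&3&A18&APS \nimp{} PROP1&$<0$&3\\
A4 d&EEF \nimp{} EF1&all kinds&3&A19&GAPS \nimp{} PROPm&mixed&3\\
A5 d&PROP \nimp{} MEFS&$>0$&3&A20&PROPm \nimp{} PROPavg&$>0$&3\\
A6 d&PROP \nimp{} MEFS&$<0$&3&A21 u&PROP1 \nimp{} M1S&$1$&2\\
A7 d&MEFS \nimp{} EEF&$>0$&3&A24 u&MMS \nimp{} M1S&$-1$&2\\
A8 d&MEFS \nimp{} EEF1&$<0$&3&A25 u&EFX \nimp{} MMS&$-1$&2\\
A9&EFX \nimp{} MMS&$>0$, $<0$&2&A26 u&GMMS \nimp{} PROP1&$1$&3\\
A10&EF1 \nimp{} MXS&$>0$, $<0$&2&A27 u&GMMS \nimp{} PROP1&$-1$&3\\
A11&PROPx \nimp{} M1S&$>0$, $<0$&2&A28 ud&PROP \nimp{} M1S&$<0$, $\{0,-1\}$&3\\
A12&MXS \nimp{} PROPx&$>0$, $<0$&2&A29 ud&PROP \nimp{} MEFS&$\{0,1\}$&3\\
A13&M1S \nimp{} PROP1&$>0$, $<0$&2&\textbf{E1}&MXS \nimp{} EEF1&$>0$&3\\
A14&GAPS \nimp{} PROPx&$>0$&3&\textbf{E2} u&APS+MXS \nimp{} PROP1&$>0$, $<0$&2\\
A15&GMMS \nimp{} APS&$>0$, $<0$&3\\
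\bottomrule
\end{tabular}

\bigskip
\caption{Non-implications for non-additive valuations, with the same conventions. The example satisfies every notion on the left and violates every notion on the right.}\label{tab:nonadd}
\begin{tabular}{lllll}
\toprule
&&type&marginals&$n$\\\midrule
N9&EF \nimp{} MMS&submodular&$>0$, $\{0,1\}$&2\\
N10&EEF \nimp{} EF1, PPROP&submodular&$>0$, $\{0,1\}$&3\\
N11&MEFS \nimp{} EF1&submodular&$>0$, $\{0,1\}$&2\\
N12&PROP \nimp{} M1S&submodular&$>0$, $\{0,1\}$&2\\
N13&MMS \nimp{} APS&submodular&$>0$&2\\
N15&EF1 \nimp{} MXS&submodular&$\{0,1\}$&2\\
\textbf{E3}&PMMS \nimp{} MMS&submodular&$\{0,1\}$&3\\
\textbf{E4} u&MMS \nimp{} APS, EF1&submodular&$\{0,1\}$&2\\\midrule
N14&GAPS+PPROP \nimp{} PROP1&subadditive&$>0$&3\\
N16&APS \nimp{} EF1, PROP1&subadditive&$\{0,1\}$&2\\
N17&EF1 \nimp{} PROP1&subadditive&$\{0,1\}$&3\\
N18&PAPS+PPROP \nimp{} PROPm, M1S&subadditive&$\{0,1\}$&3\\
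\textbf{E5}&MXS \nimp{} PROP1&subadditive&$>0$&2\\
\textbf{E6}&MMS \nimp{} APS&subadditive&$\{0,1\}$&2\\
\textbf{E7} u&APS \nimp{} PROPm&subadditive&$\{0,1\}$&2\\
\textbf{E8} u&PROPavg \nimp{} PROPx&subadditive&$\{0,1\}$&3\\\midrule
N1&EF+APS \nimp{} PROP1, PROPm&general&$>0$, $\{0,1\}$&2\\
N20&PROPavg \nimp{} PROPx&general&$\{0,1\}$&3\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Tight Bounds for the Implications That Fail}

For an additive valuation $v$ over goods, let $\ex(S):=v(S)-\max_{g\in S}v(g)$ and $\ex(\emptyset):=0$. An allocation $A$ is \emph{$\alpha$-EEF1-fair} to an agent $i$ with valuation $v$ if some allocation $X$ has $X_i=A_i$ and $v(A_i)\ge\alpha\ex(X_j)$ for all $j\neq i$. For equal entitlements, $1$-EEF1 is EEF1.

\begin{theorem}[MXS vs EEF1]\label{thm:eef1}
For additive goods and $n$ equally entitled agents, an allocation that is MXS-fair to an agent is $\alpha_n$-EEF1-fair to her, where
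\[\alpha_2=1,\qquad\alpha_3=7/8,\qquad\alpha_n=13/15\quad(n\ge4).\]
For $n\ge3$, no larger factor holds, even for identical valuations.
\end{theorem}

\begin{theorem}[APS vs PROP1]\label{thm:aps}
Let $v_i$ be additive. Suppose the items are goods and $w_i\le1/2$, or they are chores and $w_i\ge1/2$. Then an allocation that is APS-fair to $i$ is PROP1-fair to $i$. For every other value of $w_i$ this fails, even for two agents with identical valuations.
\end{theorem}

\begin{theorem}[PMMS vs MMS]\label{thm:pmms}
For submodular valuations with binary marginals and $n$ equally entitled agents, an allocation $A$ that is PMMS-fair to $i$ has $v_i(A_i)\ge\MMS_i/(n-1)$. For every $n$, some PMMS allocation attains this bound.
\end{theorem}

These theorems are proved in Appendix~\ref{app:tight}.

\section{Completeness of the Hierarchy}\label{sec:complete}

We now prove Theorem~\ref{thm:main}. The rules are valid by \cite{GS} and Appendix~\ref{app:impl}, so it remains to refute every underivable pair. We use the two principles behind the inference engine of \cite{GS}, but apply them by hand.
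\begin{enumerate}[noitemsep]
\item A counterexample to $F\imp G$ also refutes $(F',G')$ if the rules that apply to its instance give $F\ar F'$ and $G'\ar G$.
\item Suppose a setting contains some smaller settings, its \emph{parents}, for which the theorem is known. A pair that is underivable in a parent is already refuted. So we need only refute the \emph{lost} pairs, which are derivable in every parent but not in the setting itself.
\end{enumerate}
In each case below we list forms that cover all underivable (or lost) pairs, each followed by the counterexample that refutes such pairs. We group the notions as follows:
\begin{align*}
\cE&=\{\text{EF, EEF, MEFS, PROP, PPROP, GPROP}\},&\cA&=\{\text{APS, PAPS, GAPS}\},\\
\cV&=\{\text{EFX, EEFX, MXS, EF1, EEF1, M1S}\},&\cM&=\{\text{MMS, PMMS, GMMS}\},\\
\cP&=\{\text{PROPx, PROPavg, PROPm, PROP1}\}.
\end{align*}
When $n=2$, one name stands for all notions that rule 2 identifies with it. Valuations are identical until Section~\ref{sec:nonid}.

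\subsection{Additive Valuations, Equal Entitlements}\label{sec:add-eq}

Here \cE{} is a single equivalence class, and it implies every notion. Positive marginals give the same derivable pairs as goods, and negative marginals the same as chores.

\begin{enumerate}[label=(\alph*)]
\item \emph{Binary or negative binary.} For $n=2$ the notions outside \cE{} form one class, and A1 separates it from \cE. For arbitrary $n$ this class splits in two: EFX, EF1, PMMS, GMMS, PAPS and GAPS lie above the other ten. A2 and A3 separate these two classes.

\item \emph{Other marginals, $n=2$.} The derivable pairs are generated by
\begin{quote}
\cE{} \ar{} MMS \eqv{} APS \ar{} EFX \ar{} MXS \ar{} EF1 \ar{} M1S,\\
EFX \ar{} PROPx \ar{} PROP1,\quad EF1 \ar{} PROP1.
\end{quote}
The underivable pairs go into \cE{} (A1); into MMS (A9); from EF1 or M1S to MXS (A10); from \cP{} to \cV{} (A11); from MXS or a consequence of it to EFX or PROPx (A12); or from M1S to EF1 or PROP1 (A13).

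\item \emph{Goods, arbitrary $n$}, with parent (b). Here and in (d) we have
\begin{quote}
GAPS \ar{} GMMS \ar{} PMMS \eqv{} PAPS \ar{} EFX \ar{} EF1 \ar{} EEF1 \ar{} M1S,\\
GAPS \ar{} APS \ar{} MMS,\quad GMMS \ar{} MMS \ar{} MXS \ar{} M1S,\\
EFX \ar{} EEFX \ar{} MXS,\quad EEFX \ar{} EEF1 \ar{} PROP1,\\
PROPx \ar{} PROPavg \ar{} PROPm \ar{} PROP1.
\end{quote}
For goods, add MMS \ar{} EEFX, MXS \ar{} PROP1 and EFX \ar{} PROPavg. The lost pairs go into PROPx (A14); from \cM{} to APS or GAPS (A15); from PMMS to MMS or GMMS (A16); from APS or a consequence of it to a notion that implies EF1 (A2), or to PROPavg or PROPm (A17); from PROPm to PROPavg (A20); or from MXS to EEF1 (E1).

\item \emph{Chores, arbitrary $n$}, with parent (b). Add EEFX \ar{} PROPx and PROPm \ar{} PROPx to the display in (c). The lost pairs go from \cM{} to APS or GAPS (A15); from PMMS to MMS or GMMS (A16); from APS, MMS or MXS to a notion that implies PROP1 (A18); or from EEFX or EEF1 to EFX or EF1 (A3).

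\item \emph{Mixed manna, arbitrary $n$}, with parent (d). Only the display in (c) remains. The lost pairs go from $\cA\cup\cM\cup\cV$ to PROPx, PROPavg or PROPm (A19), or lie among these three notions (A14, A20).
\end{enumerate}

\subsection{Additive Valuations, Arbitrary Entitlements}

First let $n=2$. The parent is the same setting with equal entitlements.
\begin{itemize}[noitemsep]
\item \emph{Binary.} The classes are $\cE\ar\cM\cup\cV\ar\cA\cup\cP$. A21 separates the last two.
\item \emph{Negative binary.} The classes \cM{} and \cV{} both lie between \cE{} and $\cA\cup\cP$. The lost pairs go into \cV{} (A24) or into \cM{} (A25).
\item \emph{Goods or positive.} The lost pairs go from \cA{} to $\cM\cup\cV$ (A21); from \cA{} to \cP{} (E2); or from MXS to EF1 or PROP1 (E2).
\item \emph{Chores, negative or mixed.} The lost pairs go from $\cA\cup\cM$ to \cV{} (A24); from \cA{} to \cM{} (A25); from \cA{} to \cP{} (E2); or from MXS to EF1 or PROP1 (E2). Pairs from \cM{} to \cP{} remain derivable by rule 9.
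\end{itemize}
For arbitrary $n$, take two parents: the setting restricted to $n=2$, and the setting restricted to equal entitlements. Every lost pair goes from $\cM\cup\cV\cup\{\text{PAPS}\}$ to $\cP\cup\{\text{APS, GAPS}\}$. A26 refutes all such pairs unless the items must be chores. For chores, rules 18 and 24 ensure that no lost pair starts in \cV, and A27 refutes the rest.

\subsection{Non-Additive Valuations, Equal Entitlements}

\paragraph{Submodular, goods or positive.}
For $n=2$ the parent is \ref{sec:add-eq}(b). The lost pairs go from \cE{} to $\cA\cup\cM$ (N9); from MEFS or MXS to EF, EFX or EF1 (N11); from PROP to EF, MEFS or \cV{} (N12); or from \cM{} to \cA{} (N13). The pair MXS \ar{} PROP1 remains derivable by rule 13.

For arbitrary $n$ the parents are this case and \ref{sec:add-eq}(c). The lost pairs go from EEF, MEFS or PROP to EF, EFX, EF1, PPROP or GPROP (N10).

\paragraph{Submodular, binary.}
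Now \cP{} is one class, and each notion in \cA{} is equivalent to its counterpart in \cM. For arbitrary $n$, the derivable pairs are generated by
\begin{quote}
EF \ar{} EEF \ar{} MEFS \ar{} PROP \ar{} \cP,\quad EF \ar{} GPROP \eqv{} PPROP \ar{} PROP,\\
EF \ar{} EFX,\quad EEF \ar{} EEFX,\quad MEFS \ar{} MXS,\quad GMMS \ar{} MMS \ar{} EEFX,\\
GMMS \ar{} PMMS \ar{} EFX \ar{} EF1 \ar{} EEF1 \ar{} M1S \ar{} \cP,\\
EFX \ar{} EEFX \ar{} MXS \ar{} M1S,\quad EEFX \ar{} EEF1.
\end{quote}
The underivable pairs have the following forms:
\begin{itemize}[noitemsep]
\item from outside \cE{} into \cE{} (A1), or from outside \cM{} into \cM{} (N9);
\item from PROP, GPROP or \cP{} to EF, EEF, MEFS or \cV{} (N12);
\item from MEFS, MXS or M1S to a notion that implies EEF1 (N11);
\item from EF1, EEF1 or M1S to a notion that implies MXS (N15);
\item from EEF or a consequence of it to EF, EFX, EF1 or GPROP (N10);
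\item from MMS to a notion that implies EF1 (A2), or from PMMS to MMS or GMMS (E3).
\end{itemize}
For $n=2$, the first four items cover all underivable pairs, and their examples have two agents.

\paragraph{Subadditive.}
For arbitrary $n$, the corresponding two-agent setting is an additional parent.
\begin{itemize}[noitemsep]
\item \emph{Positive}, with the submodular parent. For $n=2$ only the pair (MXS, PROP1) is lost (E5). For arbitrary $n$, the lost pairs go from $\cA\cup\cM\cup\cV\cup\{\text{PPROP}\}$ to \cP, PROP or GPROP (N14).
\item \emph{Goods}, with the subadditive positive parent. For $n=2$, the lost pairs go from APS or a consequence of it to EF1 or PROP1 (N16). For arbitrary $n$, they go from PAPS, PMMS, EFX, EEFX or MXS to M1S (N18).
\item \emph{Binary}, with the submodular parent. For $n=2$, the lost pairs go from \cM{} to \cA{} (E6), or from APS or a consequence of it to EF1 or PROP1 (N16). For arbitrary $n$, they go from PAPS, PMMS, EFX, EEFX or MXS to M1S or \cP{} (N18); from PPROP to PROP, GPROP or \cP{} (N18); or from EF1 or EEF1 to PROP1 (N17).
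\end{itemize}

\paragraph{General.}
The parent is the subadditive setting, and rules 8, 9 and 20 disappear. Most lost pairs go from $\cA\cup\cM\cup\cV\cup\{\text{EF, EEF, MEFS}\}$ to $\cP\cup\{\text{PROP, PPROP, GPROP}\}$ (N1). The only others go from PROPavg or PROPm to PROPx, for binary marginals and arbitrary $n$ (N20).

\subsection{Non-Additive Valuations, Arbitrary Entitlements}

The parent is the same setting with equal entitlements. Pairs into M1S that start in $\cM\cup\cV$ remain derivable by rules 4, 5, 6 and 11. The lost pairs are as follows.
\begin{itemize}[noitemsep]
\item From \cA{} to $\cM\cup\cV$ (A21).
\item From \cA{} to \cP. Use E2 for goods or positive marginals, and E7 for binary subadditive valuations. For binary submodular valuations, rule 21 leaves only pairs from PAPS with arbitrary $n$ (A26). For general valuations no such pair was derivable.
\item From $\cM\cup\cV$ to \cP. For arbitrary $n$, use A26. For $n=2$, rules 9 and 20 leave only (MXS, PROP1), for submodular valuations with goods or positive marginals (E2).
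\item From \cM, EFX or EEFX to EF1 or EEF1, for submodular valuations with goods or binary marginals (E4).
\item From \cM{} to \cA, for binary submodular valuations (E4).
\item From PROPavg or PROPm to PROPx, for binary subadditive valuations and arbitrary $n$ (E8).
\end{itemize}

\subsection{Non-Identical Valuations}\label{sec:nonid}

The parent is the same setting with identical valuations. Only rule 15 disappears, and for $n=2$ it follows from rules 2 and 14. So let valuations be additive and $n$ arbitrary.

Every lost pair starts at EEF, MEFS or PROP, and these notions still imply APS, MMS and \cP. A4 refutes the pairs that end at EF, EFX, EF1, or a pairwise or groupwise notion. The remaining lost pairs depend on the marginals.
\begin{itemize}[noitemsep]
\item \emph{Goods or positive:} from PROP to MEFS or EEF (A5), and from MEFS to EEF (A7).
\item \emph{Chores, negative or mixed:} from PROP to MEFS (A6), and from MEFS or PROP to EEF, EEFX or EEF1 (A8). With arbitrary entitlements, also from PROP to MXS or M1S (A28).
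\item \emph{Binary or negative binary:} none for equal entitlements. With arbitrary entitlements, from PROP to EEF \eqv{} MEFS (A29) in the binary case, and from PROP to a notion that implies M1S (A28) in the negative binary case.
\end{itemize}
This proves Theorem~\ref{thm:main}.\qed

\section{Conclusion and Open Problems}\label{sec:concl}

The implications among the 22 notions are now known for additive valuations, and for submodular, subadditive and general valuations over goods, with equal or arbitrary entitlements. We have not classified non-additive chores or non-additive mixed manna. We also leave open two other questions from \cite{GS}: whether MXS allocations of mixed manna always exist, and whether EEF1 and Pareto optimality can be achieved together in polynomial time. Finally, our tight example for Theorem~\ref{thm:pmms} has non-identical valuations, and we do not know the best factor for identical ones.

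\appendix

\section{Proofs of Implications}\label{app:impl}

In Appendices~\ref{app:impl} and~\ref{app:tight}, fairness refers to agent 1 and $v=v_1$. If the items are goods and $B$ is EFX-fair, then
\begin{equation}\label{eq:efx}
\frac{v(B_j-g)}{w_j}\le\frac{v(B_1)}{w_1}\qquad\text{for all $j\ge2$ and $g\in B_j$ with }v(g\mid B_1)>0.
\end{equation}
This is the definition if agent 1 envies $j$, and follows from monotonicity otherwise. For submodular goods, adding to a set any number of goods that each have zero marginal value over it leaves its value unchanged.

\subsection{From MXS}

\begin{lemma}[MXS \imp{} PROP1]\label{l:mxs-prop1}
For submodular goods and equal entitlements, an MXS-fair allocation $A$ is PROP1-fair.
\end{lemma}
\begin{proof}
Let $B$ be a certificate and $a=v(A_1)\ge v(B_1)$. Let $\delta=\max_{g\in M}v(g\mid A_1)$. Let $J$ be the set of agents $j\ge2$ for which $B_j\setminus A_1$ contains a good with positive marginal value over $B_1$. Pick such a good $g_j$ for each $j\in J$, and let $G=\{g_j:j\in J\}$. By \eqref{eq:efx}, $v(B_j-g_j)\le a$.

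We claim that $M\setminus G$ is covered by at most $n$ sets of value at most $a$. If $|J|=n-1$, take $B_1$ and the sets $B_j-g_j$. Otherwise let $Z$ be the set of goods with zero marginal value over $B_1$. Take $B_1\cup Z$, $A_1$, and the sets $B_j-g_j$ for $j\in J$. These are $|J|+2\le n$ sets, and $B_j\subseteq A_1\cup Z$ for every $j\notin J\cup\{1\}$. This proves the claim, so $v(M\setminus G)\le na$.

Since $A_1\subseteq M\setminus G$, submodularity gives
\[v(M)\le v(M\setminus G)+\sum_{g\in G}v(g\mid A_1)\le na+(n-1)\delta.\]
If $\delta=0$, then $A$ is PROP-fair. Otherwise $a+\delta>v(M)/n$, so $A$ is PROP1-fair.
\end{proof}

The next proof moves zero-marginal goods to agent 1, as \cite{GS} do for two agents.

\begin{lemma}[MXS \imp{} M1S]\label{l:mxs-m1s}
For submodular goods and arbitrary entitlements, an MXS-fair allocation is M1S-fair.
\end{lemma}
\begin{proof}
Take an MXS certificate $B$, and give agent 1 every good with zero marginal value over $B_1$. Her value does not change. Every good left with another agent has positive marginal value over $B_1$. So \eqref{eq:efx} and monotonicity show that the new allocation is EF1-fair.
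\end{proof}

\subsection{From MMS and APS}

The next proof adapts the rebalancing argument for MMS \imp{} EEFX in \cite{CGRSV,GS}.

\begin{lemma}[MMS \imp{} M1S]\label{l:mms-m1s}
For goods and arbitrary entitlements, an MMS-fair allocation $A$ is M1S-fair.
\end{lemma}
\begin{proof}
Let $\rho=v(A_1)/w_1$. Among allocations $X$ with $v(X_1)=v(A_1)$, choose one that maximizes the number of agents whom agent 1 envies. Subject to this, minimize the number of goods these agents hold.

Suppose $X$ is not EF1-fair. Then $v(X_j-g)/w_j>\rho$ for some $j\ge2$ and $g\in X_j$. If some agent $k\ge2$ is not envied, move $g$ to $k$. Agent $j$ remains envied, so either more agents are envied or the envied agents hold fewer goods. This contradicts the choice of $X$.

So all other agents are envied. Move $g$ to agent 1. If her value is unchanged, we again contradict the choice of $X$. If it increases, every bundle has value-to-entitlement ratio above $\rho$, so $\MMS_1>v(A_1)$, a contradiction. Hence $X$ is an M1S certificate.
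\end{proof}

\begin{lemma}[MMS \imp{} PROPx for $n=2$]\label{l:mms-propx}
For two agents, subadditive $v$, and arbitrary marginals and entitlements, an MMS-fair allocation $A$ is PROPx-fair.
\end{lemma}
\begin{proof}
If $A$ is not PROPx-fair, then adding some gain or removing some burden gives a set $Y$ with $v(A_1)<v(Y)\le w_1v(M)$. By subadditivity, $v(M\setminus Y)\ge w_2v(M)$. The allocation $(Y,M\setminus Y)$ then shows that $\MMS_1\ge v(Y)>v(A_1)$.
\end{proof}

\begin{lemma}[APS \imp{} PROP1]\label{l:aps-bin}
For submodular $v$ with binary marginals and arbitrary entitlements, an APS-fair allocation $A$ is PROP1-fair.
\end{lemma}
\begin{proof}
Here $v$ is the rank function of a matroid. Let $k=\lfloor w_1v(M)\rfloor$. Under non-negative prices, the $k$ cheapest goods of a basis are affordable, so $v(A_1)\ge\APS_1\ge k$. If $v(A_1)=v(M)$, then $A$ is PROP-fair. Otherwise some good raises her value to at least $k+1>w_1v(M)$.
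\end{proof}

\begin{lemma}[PMMS \imp{} GMMS]\label{l:pmms-gmms}
For additive $v$ with negative binary marginals and arbitrary entitlements, a PMMS-fair allocation $A$ is GMMS-fair.
\end{lemma}
\begin{proof}
Let $a_j=-v(A_j)$. We may assume $a_1\ge1$, since maximin shares are non-positive. For each $j\ge2$ we have $(a_j+1)/w_j\ge a_1/w_1$. Otherwise, moving one unit chore from agent 1 to $j$ would bring both cost-to-entitlement ratios below $a_1/w_1$, contradicting PMMS.

Now reallocate the items of any group containing agent 1. Either she receives at least $a_1$ unit chores, or some other member $j$ receives at least $a_j+1$. In both cases some ratio is at least $a_1/w_1$. So her maximin share in the group is at most $-a_1$.
\end{proof}

\section{Proofs of the Tight Bounds}\label{app:tight}

\subsection{MXS vs EEF1}

\begin{proof}[Proof of Theorem~\ref{thm:eef1}]
Tightness is Example~\ref{e1}. For the guarantee, goods of value zero play no role, so assume there are none. Let $a=v(A_1)$ and let $B$ be an MXS certificate. Then $v(B_1)\le a$, and $v(B_j-g)\le a$ for all $j\ge2$ and $g\in B_j$.

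Let $J=\{j\ge2:B_j\cap A_1\neq\emptyset\}$ and $k=|J|$. Each agent $j\notin J\cup\{1\}$ keeps $B_j$, for which $\ex(B_j)\le a$. For $j\in J\cup\{1\}$, let $R_j=B_j\setminus A_1$. Each of these $k+1$ sets has value at most $a$, and we must turn them into $k$ bundles for the agents in $J$.

\textbf{Case 1}: some $R_j$ has at most $k$ goods.
Add these goods to the other $k$ sets, at most one to each. Every resulting bundle $Y$ has $\ex(Y)\le a$. This case includes $k=0$, since then $A_1\subseteq B_1$ and $v(A_1)\ge v(B_1)$, so $R_1=\emptyset$.

\textbf{Case 2}: every $R_j$ has at least $k+1$ goods.
Then $k\ge1$ and $a>0$, and we scale so that $a=1$. Let $D=k^2+k+1$ and $\beta=1+(k-1)/D$. We build bundles $X_j$, $j\in J$, with $\ex(X_j)\le\beta$.

For $j\in J$, let $\gamma_j$ be the least value of a good in $R_j$, and let $\Gamma=\sum_{j\in J}\gamma_j$. Since $v(B_j)\le1+\gamma_j$,
\begin{equation}\label{eq:vol}
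v(R_1)+\sum_{j\in J}v(R_j)=v(B_1)+\sum_{j\in J}v(B_j)-v(A_1)\le k+\Gamma.
\end{equation}

Start with $X_j=R_j$, and insert the goods of $R_1$ in non-increasing order of value. The first $k$ goods go to distinct bundles, which keeps $\ex(X_j)\le1$. Each later good goes to any bundle for which $\ex$ stays at most $\beta$.

Suppose a good of value $x$ fits nowhere. Let $t_j$ be the largest value of a good in $X_j$ at that moment. Then $t_j\ge x$, $t_j\ge\gamma_j$, and $v(X_j)+x-t_j>\beta$ for all $j\in J$. By \eqref{eq:vol}, $\sum_{j\in J}v(X_j)\le k+\Gamma-x$. Summing over $J$ gives
\begin{equation}\label{eq:fail}
\frac{k(k-1)}{D}=k(\beta-1)<\Gamma+(k-1)x-\sum_{j\in J}t_j\le\min\{(k-1)x,\ \Gamma-x\}.
\end{equation}
For $k=1$ this is impossible. For $k\ge2$ it gives $x>k/D$ and then $\Gamma>k^2/D$.

On the other hand, $v(R_1)\ge(k+1)x$, and $v(R_j)\ge(k+1)\gamma_j$ for $j\in J$. So \eqref{eq:vol} gives
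\[k\ge k\Gamma+(k+1)x>\frac{k^3+k(k+1)}{D}=k,\]
a contradiction. Hence all goods are inserted.

Finally, $k\le n-1$, and $\beta$ equals $1$, $8/7$ and $15/13$ for $k=1$, $2$ and $3$. Moreover, $\beta\le15/13$ is equivalent to $(2k-5)(k-3)\ge0$, which holds for every integer $k$. So $\beta\le1/\alpha_n$.
\end{proof}

\subsection{APS vs PROP1}

\begin{proof}[Proof of Theorem~\ref{thm:aps}]
Tightness is Example~\ref{e2}. First let the items be goods and $w=w_1\le1/2$. Suppose $A$ is not PROP1-fair, and scale so that $v(M)=1$. Then $a:=v(A_1)<w$, and each good outside $A_1$ is worth at most $\delta:=w-a$. Let $O$ be the set of goods of positive value outside $A_1$, so $v(O)=1-a>a$.

Fix prices $p\ge0$ with $p(M)=1$, and let $\pi=p(A_1)$. We find a set of price at most $w$ and value greater than $a$. This shows that $\APS_1>a$.

\textbf{Case 1}: $\pi<a$.
Since $|O|\ge(1-a)/\delta$, the cheapest $g\in O$ satisfies
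\[p(A_1+g)\le\pi+\frac{(1-\pi)\delta}{1-a}.\]
The right side increases with $\pi$, because $\delta<1-a$, and it equals $w$ at $\pi=a$. So $A_1+g$ is the required set.

\textbf{Case 2}: $\pi\ge a$.
Sort $O$ by non-decreasing price per unit of value, and let $S$ be the shortest prefix with $v(S)>a$. Then $v(S)\le a+\delta=w$, and
\[p(S)\le v(S)\,\frac{p(O)}{v(O)}\le w\,\frac{1-\pi}{1-a}\le w.\]

For chores, consider the goods valuation $u=-v$ with entitlement $1-w\le1/2$. We have $v(S)=u(M\setminus S)-u(M)$. Also, $S$ is affordable at prices $p$ with entitlement $w$ if and only if $M\setminus S$ is affordable at prices $-p$ with entitlement $1-w$. Hence $A_1$ meets the APS for $(v,w)$ if and only if $M\setminus A_1$ meets it for $(u,1-w)$. The same equivalence holds for PROP1, since removing a chore from $A_1$ adds a good to $M\setminus A_1$. So the result for goods applies.
\end{proof}

\subsection{PMMS vs MMS}

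We use the matroid union theorem \cite[Chapter 42]{Sch}: in a matroid on $E$ with rank function $r$, the largest size of a union of two independent sets is $\min_{T\subseteq E}\bigl(|E\setminus T|+2r(T)\bigr)$.

\begin{proof}[Proof of Theorem~\ref{thm:pmms}]
Let $k=v(A_1)$, and let $E_j=A_1\cup A_j$ for $j\ge2$. By PMMS, $E_j$ does not contain two disjoint independent sets of size $k+1$. Apply the matroid union theorem to the rank function $\min(v,k+1)$ on $E_j$. We get $T_j\subseteq E_j$ with
\[|E_j\setminus T_j|+2\min(v(T_j),k+1)\le2k+1.\]
In particular, $v(T_j)\le k$. Let $T=\bigcup_jT_j$. Every set $Y$ has $v(Y)\le v(T)+|Y\setminus T|$. Summing over the bundles of a maximin partition gives
\[n\,\MMS_1\le n\,v(T)+|M\setminus T|\le\sum_{j\ge2}\bigl(n\,v(T_j)+|E_j\setminus T_j|\bigr)\le(n-1)(nk+1).\]
Since $\MMS_1$ is an integer, $\MMS_1\le(n-1)k$.

For tightness, let $A_1$ contain one good, and let each other $A_j$ contain $n$ goods. Let $v_1(S)$ be the number of bundles of $A$ that $S$ meets, and let $v_j(S)=|S\cap A_j|$ for $j\ge2$. Each agent $j\ge2$ holds all the goods she values. In any 2-partition of $A_1\cup A_j$, the part that misses $A_1$ is worth at most 1 to agent 1. So $A$ is PMMS. But $v_1(A_1)=1$, while spreading every $A_j$, $j\ge2$, evenly over $n$ bundles gives $\MMS_1\ge n-1$.
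\end{proof}

\section{Non-Implications (Additive Valuations)}

In all remaining examples the agents share one valuation $v$. Entitlements are equal unless stated otherwise.

\begin{example}[MXS \nimp{} EEF1]\label{e1}
Let $k\in\{2,3\}$, $n\ge k+1$ and $D=k^2+k+1$. The goods are those of the following allocation $B$.
\begin{itemize}[noitemsep]
\item $B_1$ has $k+1$ goods of value $k$ and one good of value 1.
\item Each of $B_2,\dots,B_{k+1}$ has $k+1$ goods of value $k$ and one good of value $k+1$.
\item Each remaining bundle has $k+2$ goods of value $k$.
\end{itemize}
We have $v(B_1)=D$, and every other bundle is worth at most $D$ after any good is removed. So every agent's minimum EFX share is at most $D$.

Let $A_1$ consist of the good of value 1 and the $k$ goods of value $k+1$, so $v(A_1)=D$. There remain $(n-1)(k+2)+1$ goods of value $k$. Give at least $k+2$ of them to each other agent. Since $k(k+2)\ge D$, the allocation $A$ is MXS.

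However these remaining goods are divided among $n-1$ agents, some bundle $Y$ has at least $k+3$ of them, so $\ex(Y)\ge k(k+2)$. Thus $A$ is not $\alpha$-EEF1 for any $\alpha>D/(k^2+2k)$. This ratio is $7/8$ for $k=2$ and $13/15$ for $k=3$. For $n=3$, the instance has nine goods of value 2, and $A_1$ has goods of values $3,3,1$.
\end{example}

\begin{example}[APS+MXS \nimp{} PROP1]\label{e2}
Let $n=2$, $w_1\ne1/2$, and let $q\ge1/|2w_1-1|$ be an integer. Let $t=1$ if $w_1>1/2$, and $t=-1$ otherwise. There is one large item of value $qt$, and there are $q$ small items of value $t$. Agent 1 gets the large item if $t=1$, and all the small items if $t=-1$. Agent 2 gets the rest.

Both bundles have value $qt$. Agent 2 is PROP-satisfied, hence also APS- and MXS-satisfied. Pricing the large item at $t$ and the others at 0 shows that $\APS_1\le qt$. The allocation in which agent 1 holds the small goods (for $t=1$) or the large chore (for $t=-1$) is EFX-fair to her, so it is an MXS certificate. Adding one good or removing one chore gives her at most $qt+1\le w_1\cdot2qt$. So she is not PROP1-satisfied.
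\end{example}

\begin{remark}\label{rem:fix}
Row 13 of Table 1 in \cite{GS} states that MXS \imp{} EF1 for two additive agents with arbitrary entitlements. Since EF1 \imp{} PROP1 for two agents, Example~\ref{e2} contradicts this. Concretely, take goods of values $2,1,1$ and $w=(3/4,1/4)$, and give agent 1 only the first good. This allocation is MXS, but it is not EF1, because $2/w_1<1/w_2$. The proof in \cite{GS} infers $v_1(A_1)<v_1(A_2)$ from envy. That step, and the proof, are valid for equal entitlements.
\end{remark}

\section{Non-Implications (Non-Additive Valuations)}

\subsection{Submodular Valuations}

\begin{example}[PMMS \nimp{} MMS]\label{e3}
Let $n=3$, $M=\{1,\dots,6\}$, and
\[v(S)=\min(1,|S\cap\{1,2,3\}|)+|S\cap\{4,5,6\}|.\]
The allocation $(\{1\},\{2,3,4\},\{5,6\})$ has values $1,2,2$. The two-agent maximin share is at most 1 for agents 1 and 2, since one part misses good 4. It is at most 1 for agents 1 and 3, who hold three goods, and at most 2 for agents 2 and 3, who hold five. So the allocation is PMMS. The partition $(\{1,4\},\{2,5\},\{3,6\})$ gives $\MMS_1\ge2$, so it is not MMS.
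\end{example}

\begin{example}[MMS \nimp{} APS or EF1]\label{e4}
Take 15 goods, $v(S)=\min(|S|,3)$, and $w=(1/5,4/5)$. Agent 1 gets two goods and agent 2 gets the rest. Every allocation $X$ has $v(X_2)/w_2\le15/4$, so $\MMS_1\le3/4$ and $\MMS_2\le3$. Hence the allocation is MMS. Agent 1 can always afford the three cheapest goods, so it is not APS. It is not EF1-fair to agent 2, since $3/w_2<1/w_1$.
\end{example}

\subsection{Subadditive Valuations}

\begin{example}[MXS \nimp{} PROP1]\label{e5}
Let $n=2$, $M=\{1,\dots,6\}$, and
\[v(S)=2\lceil|S\setminus\{1\}|/2\rceil+|S|+|S\cap\{4\}|.\]
This function is subadditive and has positive marginals. The allocation $A=(\{1,4\},\{2,3,5,6\})$ has values 5 and 8, so agent 2 is envy-free. Agent 1 has the MXS certificate $(\{1,2,3\},\{4,5,6\})$: its first bundle is worth 5, and any two goods of its second bundle are worth at most 5. But $v(A_1+g)=6<13/2=v(M)/2$ for every $g\notin A_1$.
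\end{example}

\begin{example}[MMS \nimp{} APS]\label{e6}
We use the family $\mathcal C=\{\{1,2,3\},\{1,5,6\},\{2,4,6\},\{3,4,5\}\}$, with which \cite{BEF} separate MMS from APS for non-binary marginals. Let $n=2$. For non-empty $S\subseteq\{1,\dots,6\}$, let $v(S)=2$ if $S$ contains a member of $\mathcal C$, and $v(S)=1$ otherwise. Then $v$ is subadditive with binary marginals.

Any two members of $\mathcal C$ intersect, so the maximin share is 1. Each good lies in exactly two members, so at any prices some member costs at most half the total, and the APS is 2. Giving agent 1 a single good is therefore MMS but not APS.
\end{example}

The last two examples use six goods and $v(S)=f(|S|)$, where $(f(0),\dots,f(6))=(0,1,2,2,2,3,4)$. This function has binary marginals. It is subadditive because $f(k)\le2$ for $k\le4$, $f(5)\le f(k)+f(5-k)$ for all $k$, and $f(6)=f(k)+f(6-k)$ for all $k$.

\begin{example}[APS \nimp{} PROPm]\label{e7}
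Let $w=(4/5,1/5)$, and give the agents four and two goods. Equal prices show that $\APS_1\le f(4)$ and $\APS_2\le f(1)$, so the allocation is APS. For agent 1 we have $\tau_2=1$ and $2+1<16/5=w_1v(M)$. So it is not PROPm.
\end{example}

\begin{example}[PROPavg \nimp{} PROPx]\label{e8}
Let $w=(4/5,1/10,1/10)$, and give each agent two goods. Agents 2 and 3 are PROP-satisfied. Since $f(4)=f(2)$, neither of their bundles contains a gain for agent 1, so she is PROPavg-satisfied. Any three of their goods form a gain, which raises her value only to $3<16/5$. So the allocation is not PROPx.
\end{example}

\end{document}
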